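\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\na}{\nabla}

\begin{document}

\begin{center}
{\Large\bf THE ANOMALY FLOW AND THE INVERSE METRIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Fei and Phong that the Anomaly
flow with zero slope becomes a Hermitian curvature flow after a
conformal rescaling. When the flow is written for the inverse metric,
in coordinates where the holomorphic volume form is constant, the
theorem follows from the product rule.
\end{abstract}

\section{Introduction}

The Anomaly flow was introduced by Phong, Picard, and Zhang
\cite{PPZ1,PPZ2} in order to solve the Hull-Strominger system by
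deforming conformally balanced metrics. Its zero slope case, studied in
higher dimensions in \cite{PPZ3}, is an equation for an
$(m-1,m-1)$-form built from a Hermitian metric and a holomorphic volume
form $\Omega$ on a complex $m$-fold. Fei and Phong \cite{FP} discovered
that a conformal rescaling turns it into an equation in which $\Omega$
does not appear. This equation belongs to the family of Hermitian
curvature flows of Streets and Tian \cite{ST}, and it is the one shown
by Ustinovskiy \cite{U1} to preserve Griffiths positivity.

\smallskip
Our aim is to give a short, self-contained proof of their result.
Throughout, the norm of $\Omega$ is defined by
$i^{m^2}\Omega\wedge\bar\Omega=\|\Omega\|_\omega^2\,\omega^m/m!$.

\begin{theorem}[Fei-Phong]
\label{main}
Let $\Omega$ be a nowhere vanishing holomorphic $(m,0)$-form on a
complex manifold $X$ of dimension $m\geq2$, and let $\omega(t)$ be a
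smooth family of Hermitian metrics with
\begin{equation}
\label{anomaly}
\p_t(\|\Omega\|_\omega\,\omega^{m-1})=i\ddb\,\omega^{m-2},
\qquad
d(\|\Omega\|_\omega\,\omega^{m-1})=0.
\end{equation}
Then $\eta=\|\Omega\|_\omega\,\omega=ig_{\bar kj}\,dz^j\wedge d\bar z^k$
satisfies $d(\|\Omega\|_\eta^2\,\eta^{m-1})=0$ and
\begin{equation}
\label{eta-flow}
\p_tg_{\bar kj}=-\frac1{m-1}
\Big(\tilde R_{\bar kj}+\frac12(T\circ\bar T)_{\bar kj}\Big).
\end{equation}
Here $\Gamma^j_{ps}=g^{j\bar\ell}\p_pg_{\bar\ell s}$ is the Chern
connection of $\eta$, $T_{\bar kps}=\p_pg_{\bar ks}-\p_sg_{\bar kp}$
is its torsion, and
\begin{equation}
\label{defs}
\tilde R_{\bar kj}=-g^{p\bar q}g_{\bar ks}\,\p_{\bar q}\Gamma^s_{pj},
\qquad
(T\circ\bar T)_{\bar kj}
=g^{p\bar q}g^{s\bar r}\,T_{\bar kps}\,\overline{T_{\bar jqr}}.
\end{equation}
\end{theorem}

The only earlier proof known to us is the one in \cite{FP}. Later
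papers such as \cite{FPPZ,GV} quote the result, and Klemyatin's
Laplacian form of the flow \cite{K} is deduced from it. That proof
expands $i\ddb(\|\Omega\|_\eta^2\eta^{m-2})$ and applies three formulas
for the Hodge $\star$ operator from \cite{PPZ3}. It then uses curvature
and torsion identities from \cite{PPZ2}, and three successive
contractions of the nine-term expression for $T\wedge\bar T$.

\smallskip
None of these is needed here. The observation which replaces them is
that, once $\Omega=dz^1\wedge\cdots\wedge dz^m$, the coefficients of
$\|\Omega\|_\omega\omega^{m-1}$ and of $\omega^{m-2}$ are, up to
constants, the entries and the $2\times2$ minors of the inverse matrix
$g^{j\bar k}$. Thus (\ref{anomaly}) reads
\begin{equation}
\label{div-form}
(m-1)\,\p_tg^{j\bar k}
=\p_p\p_{\bar q}\big(g^{j\bar k}g^{p\bar q}-g^{j\bar q}g^{p\bar k}\big),
\qquad
\p_{\bar k}g^{j\bar k}=0,
\end{equation}
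and it only remains to apply the product rule.

\smallskip
The same formulas give the second theorem of \cite{FP}, which places
the K\"ahler-Ricci flow and the Anomaly flow inside a single equation.

\begin{theorem}[Fei-Phong]
\label{unification}
On a compact complex manifold $X$ of dimension $m\geq1$, consider the
flow of Hermitian metrics $\eta=ig_{\bar kj}\,dz^j\wedge d\bar z^k$
given by
\begin{equation}
\label{hcf}
\p_tg_{\bar kj}=-\tilde R_{\bar kj}-\frac12(T\circ\bar T)_{\bar kj}.
\end{equation}

{\rm (i)} The equation is parabolic, and each initial metric determines
a unique smooth solution on a maximal interval $[0,t_*)$, $t_*>0$.

{\rm (ii)} A solution which is K\"ahler at $t=0$ is K\"ahler on
$[0,t_*)$ and solves the K\"ahler-Ricci flow.

{\rm (iii)} Let $m\geq2$ and let $\Omega$ be a nowhere vanishing
holomorphic $(m,0)$-form. If $d(\|\Omega\|_\eta^2\eta^{m-1})=0$ at
$t=0$, then the same holds on $[0,t_*)$, and $t\mapsto\eta(t/(m-1))$
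solves the Anomaly flow in the form
\begin{equation}
\label{anomaly-eta}
\p_t(\|\Omega\|_\eta^2\,\eta^{m-1})
=i\ddb(\|\Omega\|_\eta^2\,\eta^{m-2}).
\end{equation}
For $m\geq3$ this is the flow {\rm (\ref{anomaly})} for
$\omega=\|\Omega\|_\eta^{2/(m-2)}\eta$.
\end{theorem}

Parts (i) and (ii) go back to \cite{ST}. In \cite{FP}, Part (iii) is
obtained by first solving the Anomaly flow and then invoking
uniqueness, and Section 4 there asks for a direct argument. We provide
one: along (\ref{hcf}), the divergence $\p_{\bar k}g^{j\bar k}$
satisfies a linear homogeneous heat equation.

\smallskip
The ingredients of our proof have earlier sources. The closest is
Ustinovskiy's expression for the flow (\ref{hcf}) in terms of the
inverse metric \cite[Proposition 3.1]{U2}, which he used to study
homogeneous manifolds. The identity of \S\ref{sec-theta} is his, and we
include its proof. Describing a metric by its $(m-1)$-st power, that
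is, by its cofactor matrix, is familiar from the work of Michelsohn
\cite{M}. Using $\Omega$ to turn $\p$ into a divergence is the device
behind the Tian-Todorov lemma \cite{Ti,To}. What we add is the form
(\ref{div-form}) of the Anomaly flow, which leads straight to
Ustinovskiy's expression, and the direct proof of Part (iii).

\section{Proof of Theorem \ref{main}}

Multiplying a metric by a function $f>0$ multiplies $\|\Omega\|^2$ by
$f^{-m}$. Hence $\|\Omega\|_\eta^2=\|\Omega\|_\omega^{2-m}$, and
\begin{equation}
\label{rescale}
\|\Omega\|_\eta^2\,\eta^{m-1}=\|\Omega\|_\omega\,\omega^{m-1},
\qquad
\|\Omega\|_\eta^2\,\eta^{m-2}=\omega^{m-2}.
\end{equation}
Set $\Phi_r=\|\Omega\|_\eta^2\,\eta^{m-r}/(m-r)!$ for $r=0,1,2$. Then
$\Phi_0=i^{m^2}\Omega\wedge\bar\Omega$ is independent of $t$, and the
hypotheses (\ref{anomaly}) become
\begin{equation}
\label{Phi-flow}
(m-1)\,\p_t\Phi_1=i\ddb\,\Phi_2,\qquad d\Phi_1=0.
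\end{equation}
The second equation is the first assertion of the theorem.

\subsection{Passage to the inverse metric}

Write $e^{j\bar k}=i\,dz^j\wedge d\bar z^k$. We have
\begin{equation}
\label{minors}
e^{j\bar k}\wedge\Phi_1=g^{j\bar k}\,\Phi_0,
\qquad
e^{j\bar k}\wedge e^{p\bar q}\wedge\Phi_2
=\big(g^{j\bar k}g^{p\bar q}-g^{j\bar q}g^{p\bar k}\big)\,\Phi_0.
\end{equation}
Indeed, both identities are tensorial, so we may check them at a point
where $g_{\bar kj}=\delta_{kj}$. There $\eta^r/r!$ is the sum of all
products of $r$ distinct forms $e^{\ell\bar\ell}$. So the first left
hand side is $\delta_{jk}\Phi_0$. The second is $\Phi_0$ if
$j=k\neq p=q$, is $-\Phi_0$ if $j=q\neq p=k$, and is zero otherwise.

\subsection{The flow in coordinates adapted to $\Omega$}
\label{sec-adapted}

Near any point there are holomorphic coordinates in which
$\Omega=dz^1\wedge\cdots\wedge dz^m$: if
$\Omega=h\,dw^1\wedge\cdots\wedge dw^m$, replace $w^1$ by a holomorphic
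primitive of $h$ with respect to $w^1$. We call such coordinates
adapted, and we let $\p_p$ and $\p_{\bar q}$ act on the coefficients of
forms, so that $\bar\p=d\bar z^k\wedge\p_{\bar k}$ and
$i\ddb=e^{p\bar q}\wedge\p_p\p_{\bar q}$. The forms $e^{j\bar k}$ and
$\Phi_0$ now have constant coefficients. Applying $\p_t$ and
$\p_{\bar k}$ to the first identity in (\ref{minors}), and
$\p_p\p_{\bar q}$ to the second, we get
\begin{align}
e^{j\bar k}\wedge\p_t\Phi_1&=(\p_tg^{j\bar k})\,\Phi_0,
\label{dt}\\
i\,dz^j\wedge\bar\p\Phi_1&=(\p_{\bar k}g^{j\bar k})\,\Phi_0,
\label{dbar}\\
e^{j\bar k}\wedge i\ddb\,\Phi_2
&=\p_p\p_{\bar q}
\big(g^{j\bar k}g^{p\bar q}-g^{j\bar q}g^{p\bar k}\big)\,\Phi_0.
\label{ddbar}
\end{align}
Since $\Phi_1$ is real and the wedge pairing is nondegenerate,
(\ref{Phi-flow}) is equivalent to (\ref{div-form}).

\smallskip
The constraint $\p_{\bar q}g^{p\bar q}=0$ gives $\p_pg^{p\bar q}=0$ by
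conjugation. Using first the latter and then the former,
\begin{align}
\p_{\bar q}\p_p\big(g^{j\bar k}g^{p\bar q}-g^{j\bar q}g^{p\bar k}\big)
&=\p_{\bar q}\big(g^{p\bar q}\,\p_pg^{j\bar k}
-g^{p\bar k}\,\p_pg^{j\bar q}\big)\nonumber\\
&=g^{p\bar q}\,\p_{\bar q}\p_pg^{j\bar k}
-\p_pg^{j\bar q}\,\p_{\bar q}g^{p\bar k}.
\label{product}
\end{align}
Denote the last line by $\Theta^{j\bar k}$. We have shown that
$(m-1)\,\p_tg^{j\bar k}=\Theta^{j\bar k}$.

\subsection{Evaluation of $\Theta^{j\bar k}$}
\label{sec-theta}

This step holds for every Hermitian metric. Raise indices by
$A^{j\bar k}=g^{j\bar b}A_{\bar ba}g^{a\bar k}$, and put
$T^j{}_{ps}=g^{j\bar b}T_{\bar bps}=\Gamma^j_{ps}-\Gamma^j_{sp}$.
The definitions (\ref{defs}) then read
\[
\tilde R^{j\bar k}=-g^{p\bar q}g^{s\bar k}\,\p_{\bar q}\Gamma^j_{ps},
\qquad
(T\circ\bar T)^{j\bar k}
=g^{p\bar q}g^{s\bar r}\,T^j{}_{ps}\,\overline{T^k{}_{qr}}.
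\]
The derivatives of the inverse matrix are
$\p_pg^{j\bar k}=-\Gamma^j_{ps}\,g^{s\bar k}$ and
$\p_{\bar q}g^{s\bar k}=-g^{s\bar r}\,\overline{\Gamma^k_{qr}}$. So the
two terms of $\Theta^{j\bar k}$ are
\begin{align*}
g^{p\bar q}\,\p_{\bar q}\p_pg^{j\bar k}
&=\tilde R^{j\bar k}
+g^{p\bar q}g^{s\bar r}\,\Gamma^j_{ps}\,\overline{\Gamma^k_{qr}},\\
\p_sg^{j\bar q}\,\p_{\bar q}g^{s\bar k}
&=g^{p\bar q}g^{s\bar r}\,\Gamma^j_{sp}\,\overline{\Gamma^k_{qr}}.
\end{align*}
Subtracting, and noting that $g^{p\bar q}g^{s\bar r}T^j{}_{ps}$ is skew
in $q$ and $r$, we find
\begin{equation}
\label{theta}
\Theta^{j\bar k}
=\tilde R^{j\bar k}
+g^{p\bar q}g^{s\bar r}\,T^j{}_{ps}\,\overline{\Gamma^k_{qr}}
=\tilde R^{j\bar k}+\frac12(T\circ\bar T)^{j\bar k}.
\end{equation}
As $\p_tg^{j\bar k}=-g^{j\bar b}(\p_tg_{\bar ba})g^{a\bar k}$, the
equation $(m-1)\,\p_tg^{j\bar k}=\Theta^{j\bar k}$ is exactly
(\ref{eta-flow}). Q.E.D.

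\section{Proof of Theorem \ref{unification}}

For Parts (i) and (ii) we recall the usual argument. The right hand
side of (\ref{hcf}) is $g^{p\bar q}\p_p\p_{\bar q}g_{\bar kj}$ plus
terms of lower order, so the system is quasilinear and strongly
parabolic. On a compact manifold, such a system has a unique smooth
short-time solution for any smooth initial metric (see
\cite[Proposition 5.1]{ST}), which gives (i). For a K\"ahler metric,
$T=0$ and $\tilde R_{\bar kj}$ is the Ricci tensor. So if $\eta(t_0)$ is
K\"ahler, the short-time solution of the K\"ahler-Ricci flow starting
from it solves (\ref{hcf}), and equals $\eta(t)$ by uniqueness. Since
the set of times at which $\eta(t)$ is K\"ahler is closed, (ii) follows.

\smallskip
For Part (iii), set $V^j=\p_{\bar k}g^{j\bar k}$ in adapted
coordinates. The identity (\ref{dbar}) holds for every metric $\eta$.
It shows that $V=V^j\p_j$ is a globally defined vector field, which
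vanishes exactly where $d\Phi_1$ does. By (\ref{theta}), the flow
(\ref{hcf}) is $\p_tg^{j\bar k}=\Theta^{j\bar k}$. Applying
$\p_{\bar k}$ gives
\[
\p_tV^j=g^{p\bar q}\,\p_p\p_{\bar q}V^j-\p_pg^{j\bar q}\,\p_{\bar q}V^p
+\big(\p_{\bar k}g^{p\bar q}\,\p_p\p_{\bar q}g^{j\bar k}
-\p_{\bar q}g^{p\bar k}\,\p_p\p_{\bar k}g^{j\bar q}\big).
\]
The bracket is zero, as one sees by exchanging $k$ and $q$. Since
$-\p_sg^{j\bar q}=g^{p\bar q}\Gamma^j_{sp}$, what remains can be
written with the Chern connection as
\begin{equation}
\label{V-flow}
\p_tV^j=g^{p\bar q}
\big(\na_p\na_{\bar q}V^j-T^j{}_{ps}\,\na_{\bar q}V^s\big).
\end{equation}
At a given point, choose a unitary frame and put
$A_{ps}=\na_{\bar p}V^s$ and $B_{ps}=T_{\bar kps}\overline{V^k}$, so
that $(T\circ\bar T)_{\bar kj}V^j\overline{V^k}=|B|^2$. Combine
(\ref{hcf}) and (\ref{V-flow}) with the Bochner formula
(\ref{bochner}). The curvature terms cancel, leaving
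\[
(\p_t-\Delta)|V|^2
=-|\na V|^2-|A|^2-2\,{\rm Re}\sum_{p,s}A_{ps}B_{ps}-\frac12|B|^2
\leq\frac12|B|^2\leq\frac12|T|^2|V|^2 .
\]
The torsion is bounded on $X\times[0,t_1]$ for each $t_1<t_*$, and
$V=0$ at $t=0$. By the maximum principle $V\equiv0$, that is,
$d\Phi_1=0$ on $[0,t_*)$.

\smallskip
The identity (\ref{product}) is therefore valid at all times. Together
with (\ref{dt}) and (\ref{ddbar}), it turns
$\p_tg^{j\bar k}=\Theta^{j\bar k}$ into $\p_t\Phi_1=i\ddb\,\Phi_2$.
This is (\ref{anomaly-eta}) for $\eta(t/(m-1))$. Finally, for $m\geq3$
the metric $\omega=\|\Omega\|_\eta^{2/(m-2)}\eta$ satisfies
$\|\Omega\|_\omega\,\omega=\eta$, so (\ref{rescale}) gives
(\ref{anomaly}). Q.E.D.

\section{Remarks}

\subsection{The case of surfaces}

The proofs above apply without change when $m=2$. In that dimension,
however, the map $\omega\mapsto\|\Omega\|_\omega\,\omega$ is not
invertible: its image consists of the metrics with $\|\Omega\|_\eta=1$.
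This is why Part (iii) of Theorem \ref{unification} is stated in terms
of (\ref{anomaly-eta}). If the initial metric in Part (iii) does lie in
the image, then it is K\"ahler and Ricci-flat, the flow is stationary,
and $\omega=\eta$ solves (\ref{anomaly}).

\subsection{The flow with a source}

The Type IIB flow of \cite{FPPZ} has right hand side
$i\ddb\,\omega^{m-2}-\Psi$, where $\Psi$ is a given closed real
$(m-1,m-1)$-form. Define a tensor $\psi^{j\bar k}$ by
$e^{j\bar k}\wedge\Psi=(m-2)!\,\psi^{j\bar k}\Phi_0$. For conformally
balanced solutions, \S\ref{sec-adapted} gives
\[
(m-1)\,\p_tg^{j\bar k}=\Theta^{j\bar k}-\psi^{j\bar k}.
\]
In these variables the source term is independent of the evolving
metric.

\subsection{The torsion-twisted connection}

The right hand side of (\ref{V-flow}) is
$g^{p\bar q}\na^T_p\na_{\bar q}V^j$, where
$\na^T_pW^j=\p_pW^j+\Gamma^j_{sp}W^s$. This is the torsion-twisted
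connection which Ustinovskiy introduced in \cite{U1} to simplify the
evolution of the curvature. In adapted coordinates we have
$\na^T_p\Omega=-\Gamma^s_{sp}\,\Omega$ and
$\overline{V^k}=-\Gamma^s_{sp}\,g^{p\bar k}$. Thus the condition
preserved in Part (iii) says that $\Omega$ is parallel for $\na^T$.

\appendix
\section{Conventions and the Bochner formula}

Repeated indices are summed, $g^{j\bar k}g_{\bar k\ell}=\delta^j_\ell$,
and $\overline{g^{j\bar k}}=g^{k\bar j}$. The rest of this appendix is
not needed for Theorem \ref{main}. The squared norm of a tensor is the
sum of the squared moduli of all its components in a unitary frame, and
$\Delta=g^{p\bar q}\p_p\p_{\bar q}$ on functions. For a $(1,0)$ vector
field $V$, we write $\na V$ and $\bar\na V$ for the tensors
\[
\na_pV^j=\p_pV^j+\Gamma^j_{ps}V^s,\qquad \na_{\bar q}V^j=\p_{\bar q}V^j .
\]
Then $[\na_p,\na_{\bar q}]V^j=-(\p_{\bar q}\Gamma^j_{ps})V^s$.
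Differentiating $|V|^2$ twice and using this commutator once, we obtain
\begin{equation}
\label{bochner}
\Delta|V|^2=|\na V|^2+|\bar\na V|^2
+2\,{\rm Re}\,\langle g^{p\bar q}\na_p\na_{\bar q}V,V\rangle
-\tilde R_{\bar kj}V^j\overline{V^k}.
\end{equation}

\end{document}
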